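\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\kk}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ze}{\zeta}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\mfE}{\mathfrak{E}}

\title{On Expanding Solutions to the 3D Relativistic Euler Equations\\
with a Physical Vacuum Boundary: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

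\begin{document}
\maketitle

\begin{abstract}
Disconzi, Hu and Luo proved that a spherically symmetric relativistic gas with pressure $p=\rho^{1+\kk}$, $\kk\in(0,\frac23]$, and a physical vacuum boundary exists for all future time, provided its density is small and its initial velocity is close to a linear expansion of any subluminal rate. We give a short, self-contained proof of their theorem, with the same norm and the same range of parameters. In the square of the Lagrangian radius, the problem is a single wave equation of Jacobi type. We differentiate it to top order, bound the nonlinear errors pointwise, and close one energy estimate. This estimate survives projection onto polynomials, so it also constructs the solution.
\end{abstract}

\tableofcontents

\section{Introduction}
Consider a perfect fluid in Minkowski spacetime, with metric $m$ and coordinates $(t,y)\in\R\times\R^3$. Its energy density $\rho$, pressure $p=\rho^{1+\kk}$ and future-directed unit four-velocity $u$ obey the relativistic Euler equations
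\begin{subequations}\label{RE}
\begin{align}
&u^\beta\p_\beta\rho+(\rho+p)\p_\beta u^\beta=0,\label{REa}\\
&(\rho+p)u^\beta\p_\beta u^\gamma+(m^{\beta\gamma}+u^\beta u^\gamma)\p_\beta p=0.\label{REb}
\end{align}
\end{subequations}
The equations hold in the region $\Omega_t=\{\rho(t,\cdot)>0\}$, whose boundary moves with the fluid. This boundary is a \emph{physical vacuum boundary} if, at each time, the sound speed satisfies
\begin{equation}\label{PV}
c_s^2=(1+\kk)\rho^\kk\approx\operatorname{dist}(y,\p\Omega_t).
\end{equation}

\subsection{History and Background}
For the non-relativistic Euler equations, local well-posedness under \eqref{PV} is due to Coutand--Shkoller \cite{CS} and Jang--Masmoudi \cite{JM}. Sideris \cite{Si} constructed global affine motions, and their stability was proved by Had\v{z}i\'c--Jang \cite{HJ} for $\kk\le\frac23$ and by Shkoller--Sideris \cite{SS} for all $\kk>0$. Parmeshwar--Had\v{z}i\'c--Jang \cite{PHJ} obtained global expanding solutions with small density and a general profile.

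In the relativistic case, Jang--LeFloch--Masmoudi \cite{JLM} and Had\v{z}i\'c--Shkoller--Speck \cite{HSS} proved a priori estimates, and Disconzi--Ifrim--Tataru \cite{DIT} proved local well-posedness. Makino \cite{Ma1,Ma2,Ma3} treated spherically symmetric stars near equilibrium on finite time intervals, using the Nash--Moser theorem, when $1/\kk$ is an integer or is large. The global result that concerns us is due to Disconzi--Hu--Luo \cite{DHL}.

\begin{thm}[Main Theorem: a Rough Version]\label{rough}
Let $\kk\in(0,\frac23]$, $\lam_0>0$ and $\lam_1\in(0,1)$. Spherically symmetric data in $B(0,\lam_0)$ with small mass, whose velocity is close to $\lam_1y/\lam_0$, contain a set that is open in a weighted Sobolev space and that launches future-global solutions of \eqref{RE}--\eqref{PV}. The radius of $\Omega_t$ grows linearly in $t$, at an asymptotic rate close to $\lam_1$.
\end{thm}

The precise version is Theorem \ref{main}, which contains \cite[Theorem 14.1]{DHL}. Our contribution is the proof. The only earlier proof that we know of is the one in \cite{DHL}.

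\begin{rmk}
We use no lemma from \cite{DHL} and no local well-posedness theorem. As a by-product, solutions exist for all data that are small in the energy norm. In \cite{DHL} the local solution comes from \cite{DIT} and requires smoother data.
\end{rmk}

\subsection{Main Difficulties and Methodology}
We keep the scaling, the Lagrangian unknown $\Theta$ and the norm of \cite{DHL}. There are four difficulties.
\begin{enumerate}
\item \textbf{Degeneracy at the center and at the vacuum.} The proof in \cite{DHL} commutes the equation with the singular vector fields of Guo--Had\v{z}i\'c--Jang \cite{GHJ}, which need their own product and chain rules. We write $\Theta=\ze\,\theta(\tau,x)$, where $\ze$ is the Lagrangian radius and $x=\ze^2$. Both endpoints are then singular points of a Jacobi operator; this type of normal form is due to Makino \cite{Ma1,Ma2}. We commute only with $\p_x$. Each derivative raises the weight by one power, as in \cite{JM}, now at both endpoints.

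\item \textbf{Relativistic terms.} Conservation of particle number gives the density explicitly, in a form equivalent to the formula in \cite{DHL}. We solve for the acceleration \emph{before} differentiating, so no separate hierarchy of acceleration estimates is needed. After that, the explicit nonlinearity is used only in Lemma \ref{structure}. One pointwise bound handles all products of derivatives.

\item \textbf{Rough coefficients.} The density formula contains the initial data, which therefore appear in the equation at top order. In \cite{DHL} these terms are integrated by parts in time. We do the same implicitly, by including them in the square that defines the potential energy.

\item \textbf{Existence.} The same projection onto polynomials is orthogonal for all of our Sobolev norms. This classical property of Jacobi polynomials is familiar from spectral methods \cite{GW}. It makes our energy estimate valid for Galerkin approximations of the nonlinear equation.
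\end{enumerate}
The outcome is an inequality $\frac{d}{d\tau}\mfE\lesssim\nu\,\mfE^{1/2}$ for an energy $\mfE$, where $\nu$ is the size of the sound speed. As in \cite{HJ,PHJ,DHL}, expansion and small density make the time integral of $\nu$ small, and this gives the theorem.

\subsection{Organization of the Paper}
Section \ref{s:lag} derives the wave equation and its structure. Section \ref{s:fun} introduces the norms and states three elementary lemmas, which are proved in Appendix \ref{s:tool}. Section \ref{s:high} differentiates the equation, Section \ref{s:energy} proves the energy estimate, and Section \ref{s:global} proves the main theorem.

\subsection{List of Notations}
We fix $\kk\in(0,\frac23]$, $\lam_0>0$, $\lam_1\in(0,1)$ and an integer $N\ge\lfloor1/\kk\rfloor+10$. We put $\alpha=1/\kk$, so that $\alpha\ge\frac32$ and $N>\alpha+9$. We also fix a density profile $w$, described in Section \ref{s:pert}. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on these choices, unless we say otherwise. We write $\p=\p_x$, $s_+=\max(s,0)$, and
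\[
q=x(1-x),\qquad \mu=x^{3/2}(1-x)^\alpha,\qquad b=\frac{(\mu q)'}{\mu}=\frac52(1-x)-(1+\alpha)x .
\]

\section{A Lagrangian Formulation in Spherical Symmetry}\label{s:lag}

\subsection{The Equations along Particle Paths}
Let $R(t,\ze)$ be the radius of the fluid shell with label $\ze\in[0,1]$. Put $g=1-R_t^2$, so that $u^0=g^{-1/2}$ and $u^i=u^0R_t\,y^i/|y|$. Instead of $\rho$ we use
\[
z=\frac{\rho^\kk}{1+\rho^\kk},\qquad\text{for which}\qquad
\frac{d\rho}{\rho+p}=\alpha\frac{dz}{z},\qquad \frac{dp}{\rho+p}=(1+\alpha)\frac{dz}{1-z}.
\]
Thus $z^\alpha$ is the particle number density, and \eqref{REa} reads $\p_\beta(z^\alpha u^\beta)=0$. Equation \eqref{REb} is orthogonal to $u$, so it is equivalent to its radial component,
$(\rho+p)g^{-2}R_{tt}+p_\ze/R_\ze+g^{-1}R_tp_t=0$, with time derivatives taken at fixed $\ze$. Hence \eqref{RE} becomes
\begin{equation}\label{lag}
\p_t\big(z^\alpha g^{-1/2}R^2R_\ze\big)=0,\qquad
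(1-z)R_{tt}+(1+\alpha)\Big(g^2\frac{z_\ze}{R_\ze}+gR_tz_t\Big)=0 .
\end{equation}

\subsection{The Expanding Background}
Given $\delta>0$, let $\lam(t)$ solve $\lam_{tt}=\delta\lam^{-1-3\kk}$ with $\lam(0)=\lam_0$ and $\lam_t(0)=\lam_1$. Define
\[
\tau=\int_0^t\frac{dt'}{\lam(t')},\qquad \ell=\lam_t,\qquad \nu=\delta^{1/2}\lam^{-3\kk/2}.
\]
A subscript $0$ will denote the value at $\tau=0$. We have
\begin{equation}\label{ode}
\nu_\tau=-\tfrac32\kk\,\ell\nu,\qquad \ell_\tau=\nu^2,
\end{equation}
so $\ell^2+\frac2{3\kk}\nu^2$ is constant. Therefore $\lam$ is global, $\tau\to\infty$ as $t\to\infty$, and $\nu$ decreases to $0$. Moreover $\ell$ increases from $\lam_1$ to $\bar\lam=(\lam_1^2+\frac2{3\kk}\nu_0^2)^{1/2}$. Since $\ell\ge\lam_1$,
\begin{equation}\label{intnu}
\int_\tau^\infty\nu\,d\tau'\le\frac{2}{3\kk\lam_1}\,\nu(\tau).
\end{equation}

\subsection{Equation for the Perturbation}\label{s:pert}
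As in \cite{DHL}, the profile $w(\ze)$ is smooth on $[0,1]$ and positive on $[0,1)$, it satisfies $w(1)=0>w'(1)$, and its odd derivatives vanish at $0$. A smooth even function of $\ze$ is a smooth function of $x=\ze^2$ \cite{Wh}. So $w=(1-x)\,\omega(x)$ with $\omega$ smooth and positive on $[0,1]$. Write
\[
R=\lam\,(\ze+\Theta),\qquad \Theta=\ze\,\theta(\tau,x),\qquad (\Theta,\Theta_\tau)|_{\tau=0}=(\Theta_0,U_0)=(\ze\theta_0,\ze\theta_1),
\]
and set
\[
\xi=1+\theta,\qquad J=\xi+2x\theta_x,\qquad \calF=\xi^2J,\qquad \chi=\theta_\tau+\ell\xi .
\]
Then $R_\ze=\lam J$, $R^2R_\ze=\lam^3\ze^2\calF$, $R_t=\ze\chi$ and $g=1-x\chi^2$. The initial density is prescribed as in \cite{DHL}, by $\rho_0=\lam_0^{-3}(\delta w)^{\alpha}\calF_0^{-1}$. The first equation in \eqref{lag} now gives
\begin{equation}\label{density}
z=\nu^2wS,\qquad S=\frac{(g/g_0)^{\kk/2}\,\calF^{-\kk}}{1+\nu_0^2\,w\,\calF_0^{-\kk}} .
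\end{equation}
The second becomes $(1-z)\chi_\tau+(1+\alpha)(2g^2z_x/J+g\chi z_\tau)=0$, where
\[
\chi_\tau=\theta_{\tau\tau}+\ell\theta_\tau+\nu^2\xi,\qquad
z_\tau=-\kk z\Big(3\ell+\frac{\calF_\tau}{\calF}+\frac{x\chi\chi_\tau}{g}\Big).
\]
The total coefficient of $\chi_\tau$ is $\Delta=1-z-(1+\kk)x\chi^2z$. Dividing by it, we arrive at
\begin{equation}\label{wave}
\boxed{\ \theta_{\tau\tau}+\ell\theta_\tau=\nu^2\calN,\qquad
\calN=-\xi-\frac{2(1+\alpha)g^2}{\Delta J}(wS)_x+\frac{(1+\kk)g\chi wS}{\Delta}\Big(3\ell+\frac{\calF_\tau}{\calF}\Big).\ }
\end{equation}
This is the main perturbation equation of \cite[Section 2.6]{DHL}, solved for the acceleration. The corrector used there is given by $\mathcal G^\kk=\calF^\kk S/(1-z)$.\footnote{The term $E_6$ in \cite{DHL} is printed with the sign opposite to the one that its derivation gives. We follow the derivation. The printed sign would add $2(1-z)/\Delta$ to $\calN$. This equals $2$ at $x=0$ and at $x=1$, so Lemma \ref{structure} and Theorem \ref{main} hold with either sign.}

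\subsection{Structure of the Equation}
Since $\calN$ depends on the data, we group the data with the unknown:
\[
X=(\theta,\theta_0),\qquad V=(\theta_\tau,\theta_1),\qquad Y=(X,X_x,V).
\]
For $c>0$, let $K_c$ be the compact convex set of all $(x,\nu,\nu_0,\ell,Y)$ with $0\le x\le1$ and $|\nu|+|\nu_0|+|\ell-\lam_1|+|Y|\le c$.

\begin{lem}\label{structure}
There are $c>0$ and smooth functions $A=(A_1,A_2)$, $B=(B_1,B_2)$ and $G$ on $K_c$ such that
\begin{equation}\label{form}
\calN=q\,(A\cdot X_{xx}+B\cdot V_x)+G,\qquad A_1\approx1,\qquad \frac{\p G}{\p X_x}=bA+O(q).
\end{equation}
\end{lem}

\begin{proof}
Since $\lam_1<1$, for small $c$ the quantities $\xi,J,g,\Delta,\xi_0,J_0,g_0$ have positive lower bounds on $K_c$. Regard $S$ as a function of $x,\nu_0,g,g_0,\calF,\calF_0$, and expand $(wS)_x$. The variables $X_{xx}$ and $V_x$ enter $\calN$ only through
\begin{align*}
\calF_x&=2\xi^2\big(x\theta_{xx}+\tfrac52\theta_x\big)+4x\xi\theta_x^2,\\
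\calF_\tau&=\xi^2(2x\theta_{\tau x}+3\theta_\tau)+4x\xi\theta_x\theta_\tau,\\
g_x&=-\chi^2-2x\chi(\theta_{\tau x}+\ell\theta_x),
\end{align*}
and through the initial values of $\calF_x$ and $g_x$. There they carry a factor $x$, and each of these five expressions enters $\calN$ linearly with a factor $w$. As $xw=q\omega$, this gives the form of $\calN$, with
\[
A=-\frac{4(1+\alpha)\omega g^2}{\Delta J}\big(\xi^2S_{\calF},\ \xi_0^2S_{\calF_0}\big),\qquad
A_1=\frac{4(1+\kk)\omega g^2S}{\Delta J^2}\approx1 .
\]
It remains to check that $\p G/\p X_x=bA$ at the two endpoints.

At $x=0$, the variable $X_x$ occurs in $G$ only through the terms $\frac52\theta_x$ in $\calF_x$ and $\frac52\theta_{0,x}$ in $\calF_{0,x}$. These accompany $x\theta_{xx}$ and $x\theta_{0,xx}$, so $\p G/\p X_x=\frac52A$.

At $x=1$ we have $w=0$, $w_x=-\omega$, $\Delta=1$ and $S_{\calF_0}=0$. Hence $A_2=0$ and
\[
G=-\xi+2(1+\alpha)\,\omega g^2(g/g_0)^{\kk/2}\xi^{-2\kk}J^{-1-\kk}.
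\]
This does not contain $\theta_{0,x}$, and its derivative in $\theta_x$ is $-(1+\alpha)A_1$.
\end{proof}

\section{Functional Setup}\label{s:fun}
For functions of $x\in(0,1)$ put
\[
(f,h)_k=\int_0^1\mu q^kfh\,dx,\qquad |f|_k^2=(f,f)_k,\qquad \|f\|_{\calH^k}^2=|f|_0^2+|\p^kf|_k^2 .
\]
For $k\ge1$, let $\calH^k$ be the Hilbert space of all $f\in H^k_{\rm loc}(0,1)$ for which the last norm is finite. When we work \emph{near an endpoint} of $[0,1]$, we mean on the half-interval that contains it. We then write $d$ for the distance to that endpoint, and $a\in\{\frac32,\alpha\}$ for the exponent with $\mu\approx d^a$.

\begin{lem}\label{pointwise}
Let $f\in\calH^k$, and let $s\le\frac12(k-1-a)$ be a non-integer. Near the endpoint,
\[
|\p^jf|\lesssim d^{-(j-s)_+}\|f\|_{\calH^k},\qquad 0\le j\le k-1,
\]
with a constant that also depends on $k$ and $s$. Moreover $\|f\|_{\calH^k}^2\approx\sum_{j\le k}|\p^jf|_j^2$, and there are continuous embeddings $\calH^{N+1}\subset\calH^N\subset\calH^{N-2}\subset C^3[0,1]$.
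\end{lem}

\begin{lem}\label{projection}
Let $\Pi_n$ be the orthogonal projection for $(\cdot,\cdot)_0$ onto the polynomials of degree at most $n$. For every $k\ge1$, $\Pi_n$ is also an orthogonal projection in $\calH^k$, and $\Pi_nf\to f$ in $\calH^k$ for each $f\in\calH^k$.
\end{lem}

We now recall the norm of \cite{DHL}. Let $D_\ze=\p_\ze+2/\ze$. Let $\calD_i$ be the product of $i$ alternating factors $D_\ze$ and $\p_\ze$, with $D_\ze$ acting first, and let $\|f\|_i^2=\int_0^1w^{\alpha+i}\ze^2f^2\,d\ze$. Then
\[
E^N(\tau)=\sum_{i=0}^N\ \sup_{[0,\tau]}\Big(\delta^{-1}\lam^{3\kk}\|\calD_i\Theta_\tau\|_i^2+\|\calD_i\Theta\|_i^2+\|\calD_{i+1}\Theta\|_{i+1}^2\Big).
\]

\begin{lem}\label{comparison}
If $\Theta(\ze)=\ze\theta(\ze^2)$, then $\sum_{i\le k}\|\calD_i\Theta\|_i^2\approx\|\theta\|_{\calH^k}^2$. In particular, one side is finite if and only if the other is.
\end{lem}

It follows that
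\begin{equation}\label{EN}
E^N(\tau)\approx\sup_{[0,\tau]}\calE,\qquad\text{where}\quad
\calE=\nu^{-2}\|\theta_\tau\|_{\calH^N}^2+\|\theta\|_{\calH^{N+1}}^2 .
\end{equation}
Our \emph{bootstrap assumption} at time $\tau$ is
\begin{equation}\label{boot}
\nu_0^2\le c_0,\qquad \calE(0)\le c_0,\qquad \calE(\tau)\le c_0 .
\end{equation}
For $c_0\le1$ it implies $\|X\|_{\calH^{N+1}}+\|V\|_{\calH^N}\lesssim c_0^{1/2}$. Using Lemma \ref{pointwise}, we fix $c_0\in(0,1]$ so small that \eqref{boot} keeps $(x,\nu,\nu_0,\ell,Y)$ in $K_{c/2}$.

\section{The High-Order Equation}\label{s:high}
The next proposition contains all the nonlinear estimates.

\begin{prop}\label{high}
Fix $\tau$. Suppose that $\theta,\theta_\tau,\theta_0,\theta_1$ are polynomials in $x$ and that \eqref{boot} holds. Put
\[
\Phi=A\cdot\p^{N+1}X+B_2\,\p^N\theta_1 .
\]
Then $\|\calN\|_{\calH^{N-2}}\lesssim1$, and
\begin{equation}\label{commuted}
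\p^N\calN=\frac{1}{\mu q^N}\,\p\big(\mu q^{N+1}\Phi\big)+qB_1\,\p^{N+1}\theta_\tau+\calR,\qquad |\calR|_N\lesssim1 .
\end{equation}
\end{prop}

\begin{proof}
Work near one endpoint, and fix a non-integer $s$ with $N-3-a<2s\le N-2-a$. Then $s>3$. Apply Lemma \ref{pointwise} to $X\in\calH^{N+1}$ with exponent $s+1$, and to $V\in\calH^N$ with exponent $s$. This gives
\begin{equation}\label{Ybound}
|\p^jY|\lesssim d^{-(j-s)_+},\qquad 0\le j\le N-1 .
\end{equation}
In particular $\p Y$ and $\calN$ are bounded. Since $d^{\,a-N+2+2s}$ is integrable, we also have
\begin{equation}\label{integrable}
\big|d^{-(N-2-s)}\big|_{N-2}+\big|d^{-(N-1-s)}\big|_N\lesssim1
\end{equation}
on the half-interval. By \eqref{form} and the chain rule, $\p^k\calN$ is a finite sum of terms
\begin{equation}\label{terms}
\phi\,q^e\prod_i\p^{j_i}Y,\qquad e\in\{0,1\},\quad j_i\ge1,\quad \sum_ij_i\le k+e .
\end{equation}
Here $\phi$ is a smooth function on $K_c$, each factor stands for one of its components, and the product may be empty.

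Let $k=N-2$. Then all $j_i\le N-1$, and $\sum(j_i-s)_+\le N-2+e-s$. By \eqref{Ybound}, each term is $O(d^{-(N-2-s)})$. So $\|\calN\|_{\calH^{N-2}}\lesssim1$ by \eqref{integrable}.

Let $k=N$. We write $f\equiv h$ if
\[
|f-h|\lesssim d^{-(N-1-s)}+q|\p^{N+1}X|+|\p^NX|+|\p^NV| .
\]
By \eqref{integrable} and \eqref{boot}, this implies $|f-h|_N\lesssim1$. Consider first a term \eqref{terms} with all $j_i\le N-1$. If at most one $j_i$ exceeds $s$, then $\sum(j_i-s)_+\le N-1-s$. Otherwise $\sum(j_i-s)_+\le N+1-2s\le N-1-s$. In both cases the term is $\equiv0$ by \eqref{Ybound}. A term with $e=1$ and a factor $\p^NY$ has at most one other factor, namely $\p Y$, so it is $\equiv0$ too.

The remaining terms are linear in $\p^{N+1}Y$, or have $e=0$ and are linear in $\p^NY$. Reading them off from \eqref{form}, we find
\[
\p^N\calN\equiv q\big(A\cdot\p^{N+2}X+B\cdot\p^{N+1}V\big)+\Big(\frac{\p G}{\p X_x}+Nq'A\Big)\cdot\p^{N+1}X .
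\]
On the other hand, $\p A$ and $\p B$ are bounded, so
\begin{align*}
\frac{1}{\mu q^N}\,\p\big(\mu q^{N+1}\Phi\big)&=q\,\p\Phi+(b+Nq')\Phi\\
&\equiv q\big(A\cdot\p^{N+2}X+B_2\,\p^{N+1}\theta_1\big)+(b+Nq')A\cdot\p^{N+1}X .
\end{align*}
Subtract, and use $\p G/\p X_x=bA+O(q)$. This proves \eqref{commuted}.
\end{proof}

\section{The Energy Estimate}\label{s:energy}
We estimate solutions of the Galerkin system
\begin{equation}\label{galerkin}
\theta_{\tau\tau}+\ell\theta_\tau=\nu^2\,\Pi_n\calN,
\end{equation}
in which $\theta(\tau,\cdot)$, $\theta_0$ and $\theta_1$ are polynomials of degree at most $n$. All constants are independent of $n$ and of the time interval.

\begin{prop}[Main Energy Inequality]\label{energy}
Let $\theta$ solve \eqref{galerkin} and satisfy \eqref{boot} on $[0,T]$. Then on $[0,T]$,
\[
\|\theta_{\tau\tau}\|_{\calH^{N-2}}\lesssim\nu,\qquad \calE\le C_0\big(\calE(0)+\nu_0^2\big).
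\]
\end{prop}

\begin{proof}
By \eqref{boot}, $\|\theta_\tau\|_{\calH^N}\le\nu\le1$. The first bound thus follows from \eqref{galerkin}, Lemma \ref{projection} and Proposition \ref{high}. Lemma \ref{pointwise} then gives $|Y_\tau|\lesssim\nu$. Together with \eqref{ode}, this yields
\begin{equation}\label{coeff}
|\p_\tau A|+|\p_\tau B|\lesssim\nu .
\end{equation}
Define the energy
\[
\mfE=\nu^{-2}\|\theta_\tau\|_{\calH^N}^2+|\theta|_0^2+(A_1^{-1}\Phi,\Phi)_{N+1}+\calE(0).
\]
The difference $\Phi-A_1\p^{N+1}\theta=A_2\p^{N+1}\theta_0+B_2\p^N\theta_1$ has $|\cdot|_{N+1}$ norm $O(\calE(0)^{1/2})$. Hence $\mfE\approx\calE+\calE(0)\lesssim1$.

Take the $\calH^N$ inner product of \eqref{galerkin} with $\nu^{-2}\theta_\tau$. Since $\Pi_n\theta_\tau=\theta_\tau$, the projection drops out by Lemma \ref{projection}. We use \eqref{ode} on the left. On the right we insert \eqref{commuted} and integrate by parts, with no boundary terms. The result is
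\begin{align*}
&\frac12\frac{d}{d\tau}\Big(\nu^{-2}\|\theta_\tau\|_{\calH^N}^2\Big)+\Big(1-\frac32\kk\Big)\ell\,\nu^{-2}\|\theta_\tau\|_{\calH^N}^2+(\Phi,\p^{N+1}\theta_\tau)_{N+1}\\
&\qquad=(\calN,\theta_\tau)_0+(\calR,\p^N\theta_\tau)_N-\frac12\int_0^1\p\big(\mu q^{N+1}B_1\big)\,|\p^N\theta_\tau|^2\,dx .
\end{align*}
The right side is $O(\nu\mfE^{1/2})$, because $|\p(\mu q^{N+1}B_1)|\lesssim\mu q^N$ and $\|\theta_\tau\|_{\calH^N}\le\nu\mfE^{1/2}$. The second term on the left is nonnegative, because $\kk\le\frac23$. For the third term, recall that the data do not depend on $\tau$. So \eqref{coeff} gives
\[
\Phi_\tau=A_1\p^{N+1}\theta_\tau+O(\nu)\big(|\p^{N+1}X|+|\p^N\theta_1|\big),
\]
and therefore
\[
\frac12\frac{d}{d\tau}(A_1^{-1}\Phi,\Phi)_{N+1}=(\Phi,\p^{N+1}\theta_\tau)_{N+1}+O(\nu\mfE).
\]
Finally, $\frac{d}{d\tau}|\theta|_0^2=O(\nu\mfE)$. Altogether $\frac{d}{d\tau}\mfE\le C\nu\,\mfE^{1/2}$. Integrating with \eqref{intnu}, we get $\mfE^{1/2}\le\mfE(0)^{1/2}+C\nu_0$, which is the second bound.
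\end{proof}

\section{The Global Existence Theorem}\label{s:global}

\begin{thm}[Main Theorem: the Precise Version]\label{main}
Let $\kk\in(0,\frac23]$, $\lam_0>0$, $\lam_1\in(0,1)$, $N\ge\lfloor1/\kk\rfloor+10$, and let $w$ be as in Section \ref{s:pert}. There are $\eps_0,M_*>0$, depending only on these, with the following property. Suppose that $0<\delta\le\eps\le\eps_0$ and that the data $(\Theta_0,U_0)$ satisfy $E^N(0)\le\eps$. Then:
\begin{enumerate}
\item Equation \eqref{wave} has a solution $\theta\in C^2([0,\infty)\times[0,1])$ with these data, and
\[
E^N(\tau)\le M_*\eps\qquad\text{for all }\tau\ge0 .
\]
\item Every solution in $C^2([0,T]\times[0,1])$ with these data is a restriction of $\theta$.
\item There is a function $\Theta_\infty(\ze)$ such that
\[
\sum_{j=0}^N\|\calD_j\Theta(\tau)-\calD_j\Theta_\infty\|_j\lesssim(\eps\delta)^{1/2}\lam^{-3\kk/2}\longrightarrow0\qquad\text{as }\tau\to\infty .
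\]
\end{enumerate}
\end{thm}

The local solution considered in \cite{DHL} is continuous in time in the norm of $E^N$. By Lemmas \ref{comparison} and \ref{pointwise} and equation \eqref{wave}, it is $C^2$ in $(\tau,x)$. So by part 2 it extends to the global solution of part 1.

\subsection{Proof of Existence and of the Energy Bound}
By \eqref{EN} and $\delta\le\eps$, we have $\calE(0)+\nu_0^2\lesssim\eps$. Choose $\eps_0$ so that $(1+C_0)(\calE(0)+\nu_0^2)\le c_0/2$. Solve \eqref{galerkin} with the data $(\Pi_n\theta_0,\Pi_n\theta_1)$, using these also inside $\calN$. Call the solution $\theta^n$ and the nonlinearity $\calN^n$. By Lemma \ref{projection}, projecting the data does not increase $\calE(0)$.

System \eqref{galerkin} is a finite-dimensional ODE, and its right side is smooth in the region \eqref{boot}. Proposition \ref{energy} improves $\calE\le c_0$ to $\calE\le c_0/2$. By continuity, $\theta^n$ is global and satisfies $\calE\lesssim\eps$ for all $\tau$.

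Now $\theta^n$, $\theta^n_\tau$ and $\theta^n_{\tau\tau}$ are uniformly bounded in $\calH^{N-2}\subset C^3[0,1]$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\theta^n,\theta^n_\tau)$ converges to a limit $(\theta,\theta_\tau)$ in $C([0,T];C^2[0,1])$ for every $T$. Thus $\calN^n\to\calN$ locally uniformly, and
\[
|\Pi_n\calN^n-\calN|_0\le|\calN^n-\calN|_0+|\Pi_n\calN-\calN|_0\longrightarrow0
\]
boundedly in $\tau$. Passing to the limit in the time integral of \eqref{galerkin}, we see that $\theta$ solves \eqref{wave}. Since $\calN$ is continuous, $\theta$ is $C^2$. The bound $\calE\lesssim\eps$ passes to the limit by weak lower semicontinuity, and \eqref{EN} gives part 1.

\subsection{Proof of Uniqueness}
Let $\tilde\theta$ be a $C^2$ solution with the same data. Suppose that it agrees with $\theta$ up to a time $T_1\in[0,T)$. For a short time after $T_1$, the arguments of both solutions lie in the convex set $K_c$. Let $\bar A,\bar B$ be the averages of $A_1,B_1$ over the segment that joins them. These are $C^1$ functions of $(\tau,x)$, and $\bar A\approx1$. By \eqref{form}, the difference $\varphi=\theta-\tilde\theta$ satisfies
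\[
\varphi_{\tau\tau}+\ell\varphi_\tau=\nu^2\Big[\frac1\mu\,\p\big(\mu q\bar A\varphi_x\big)+q\bar B\varphi_{\tau x}+O\big(|\varphi|+|\varphi_\tau|+q|\varphi_x|\big)\Big].
\]
Here constants may depend on the two solutions, on $T$ and on $\delta$. Pair this with $\varphi_\tau$ in $(\cdot,\cdot)_0$, and integrate the first two terms in the bracket by parts. Then
\[
\mathfrak e=|\varphi|_0^2+|\varphi_\tau|_0^2+\nu^2(\bar A\varphi_x,\varphi_x)_1
\]
satisfies $\mathfrak e'\le C\mathfrak e$ and $\mathfrak e(T_1)=0$. So the solutions agree beyond $T_1$, and hence on $[0,T]$.

\subsection{Proof of Convergence}
We have $\|\theta_\tau\|_{\calH^N}\lesssim\eps^{1/2}\nu$. By \eqref{intnu}, $\theta(\tau)$ has a limit $\theta_\infty$ in $\calH^N$, and
\[
\|\theta(\tau)-\theta_\infty\|_{\calH^N}\lesssim\eps^{1/2}\nu(\tau).
\]
Lemma \ref{comparison} gives part 3, with $\Theta_\infty=\ze\theta_\infty(\ze^2)$. This completes the proof of Theorem \ref{main}.\qed

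\subsection{Return to Eulerian Variables}
Since $\xi,J\approx1$, the map $y\mapsto\lam\,\xi(\tau,|y|^2)\,y$ is a $C^3$ diffeomorphism of the closed unit ball onto $\overline{B(0,R(t,1))}$. With $\rho^\kk=z/(1-z)$ given by \eqref{density}, we obtain a solution of \eqref{RE} for all $t\ge0$. The pair $(\rho^\kk,u)$ is $C^1$ in spacetime and $C^2$ in space, up to the boundary, with bounds that are locally uniform in $t$. Moreover
\[
\rho^\kk\approx\nu^2\lam^{-1}\operatorname{dist}(y,\p\Omega_t),\qquad
\lim_{t\to\infty}\frac{R(t,1)}{t}=\bar\lam\,\big(1+\theta_\infty(1)\big)=\lam_1+O(\eps^{1/2}).
\]
The initial mass is $4\pi\delta^{\alpha}\int_0^1w^\alpha\ze^2\,d\ze$, and $\Omega_0=B(0,\lam_0)$ when $\Theta_0(1)=0$. The condition $E^N(0)<\eps$ is open. This proves Theorem \ref{rough}.

\begin{rmk}
The class of data is also open in Eulerian variables. The coefficients in \eqref{form} involve only $\omega$ and $\omega'$, and we differentiated them at most $N$ times. So $\omega\in C^{N+1}[0,1]$ suffices, and $\eps_0,M_*$ depend on $w$ only through $\min\omega$ and $\|\omega\|_{C^{N+1}}$. Taking $\Theta_0=0$, we get global solutions for the data
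\[
\rho^\kk=\delta\lam_0^{-3\kk}(1-x)\,\omega(x),\qquad \frac{u^i}{u^0}=\big(\lam_1+\theta_1(x)\big)\frac{y^i}{\lam_0},\qquad x=\frac{|y|^2}{\lam_0^2},
\]
when $\delta$ is small and $(\omega,\theta_1)$ lies in a neighborhood in $C^{N+1}\times\calH^N$ of a given pair $(\omega_*,0)$ with $\omega_*>0$.
\end{rmk}

\begin{rmk}
Higher Eulerian regularity persists. Put $\mathsf r=(1+\alpha)\rho^\kk$ and $\mathsf v=(1+\rho^\kk)^{1+\alpha}u$. By \cite[Section 1.5]{DIT}, data in the weighted space $\mathbf H^{2k}$ of that paper, with $2k>5+\alpha$, launch a local $\mathbf H^{2k}$ solution. It agrees with any solution with the same data for which $(\mathsf r,\mathsf v)$ is bounded in $C^2$ in space. It continues as long as such a bound and \eqref{PV} hold uniformly. Hence, if our data lie in $\mathbf H^{2k}$, the solution of \cite{DIT} is global and equals ours.
\end{rmk}

\appendix
\section{Toolbox}\label{s:tool}

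\begin{proof}[Proof of Lemma \ref{pointwise}]
Let $\|f\|_{\calH^k}=1$. Ordinary Sobolev inequalities on $[\frac14,\frac34]$ give $|\p^jf(\frac12)|\lesssim1$ for $j\le k-1$. Integrate $\p^kf$ from $\frac12$ and use the Cauchy--Schwarz inequality:
\[
|\p^{k-1}f|\lesssim1+\Big(\int_d^{1/2}\sigma^{-a-k}\,d\sigma\Big)^{1/2}\lesssim d^{-(k-1+a)/2}\le d^{-(k-1-s)} .
\]
Each further integration from $\frac12$ gains one power of $d$, until the function is bounded. No logarithm appears, since $s$ is not an integer. This proves the pointwise bound.

If we choose $s>\frac12(k-2-a)$, then $d^{\,a+j-2(j-s)_+}$ is integrable for $j\le k-1$. This gives $|\p^jf|_j\lesssim1$, and hence the equivalence of norms and the inclusions among the $\calH^k$. For $k=N-2$ we may choose $s>3$. Then $\p^jf$ is bounded for $j\le3$ and $\p^4f$ is integrable, so $f\in C^3[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{projection}]
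Let $f\in\calH^k$ and $h=f-\Pi_nf$. We claim that for $j\le k$, $\p^jh$ is orthogonal in $(\cdot,\cdot)_j$ to the polynomials of degree at most $n-j$. For $j=0$ this is the definition of $\Pi_n$. If it holds for some $j<k$, and $P$ has degree at most $n-j-1$, then
\[
(\p^{j+1}h,P)_{j+1}=-\big(\p^jh,\ qP'+(b+jq')P\big)_j=0 .
\]
The boundary terms $\mu q^{j+1}P\,\p^jh$ vanish along suitable sequences tending to the endpoints, because $\mu q^j\p^jh$ is integrable. This proves the claim.

So $\p^k\Pi_nf$ is the orthogonal projection of $\p^kf$ in $(\cdot,\cdot)_k$ onto the polynomials of degree at most $n-k$. Both assertions follow, since polynomials are dense in each space $L^2(\mu q^j\,dx)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comparison}]
By Lemma \ref{pointwise}, we must compare $\sum_{i\le k}\|\calD_i\Theta\|_i^2$ with $\sum_{i\le k}|\p^i\theta|_i^2$. On $x\ge\frac14$, the function $\calD_i\Theta$ is a combination of $\theta,\dots,\p^i\theta$ with smooth coefficients, and the last coefficient does not vanish. So the two sums are comparable there. After multiplying by a cutoff equal to $1$ on $[0,\frac14]$, it suffices to prove
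\begin{equation}\label{identity}
\int_0^1\ze^2|\calD_i\Theta|^2\,d\ze=\frac{4^i}{2}\int_0^1x^{3/2+i}|\p^i\theta|^2\,dx,\qquad i\le k,
\end{equation}
for $\theta$ vanishing near $x=1$.

First let $\theta$ be smooth on $[0,1]$, and put $L_\sigma=x\p^2+(\sigma+1)\p$. Then
\[
\p_\ze D_\ze(\ze\theta)=4\ze L_{3/2}\theta,\qquad \p L_\sigma=L_{\sigma+1}\p .
\]
Since $-\p_\ze$ is the adjoint of $D_\ze$ for the measure $\ze^2d\ze$, the left side of \eqref{identity} equals
\[
\int_0^1\ze^2\,\Theta\,(-\p_\ze D_\ze)^i\Theta\,d\ze=\frac{4^i}2\int_0^1x^{3/2}\,\theta\,(-L_{3/2})^i\theta\,dx .
\]
An integration by parts gives $\int x^\sigma f(-L_\sigma)^jf=\int x^{\sigma+1}f'(-L_{\sigma+1})^{j-1}f'$. Using this $i$ times, we obtain \eqref{identity}.

The general case follows by approximation. If $\theta\in\calH^k$, use Lemma \ref{projection} and the cutoff. Suppose instead that the left sides of \eqref{identity} are finite. The functions $\calD_i\Theta$ represent the successive divergences and gradients of the field $\Theta(|y|)\,y/|y|$ on $\R^3\setminus\{0\}$, and they all lie in $L^2$. They are also its distributional derivatives on $\R^3$, because a cutoff around the origin at scale $\sigma$ has gradient $O(\sigma^{1/2})$ in $L^2$. So radial mollification approximates $\Theta$, in all these norms, by smooth odd functions. By \cite{Wh}, such a function is $\ze$ times a smooth function of $\ze^2$.
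\end{proof}

\end{document}
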